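\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{On Type-I Singularities for the Compressible Navier-Stokes Equations: A Short Proof of a Theorem of Lei and Xin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lei and Xin proved that a strong solution of the three-dimensional barotropic compressible Navier-Stokes equations with $\lambda<7\mu$ is regular at time $T$ if
$$|\Div u|\le \frac{\kappa}{T-t}\qquad\text{or}\qquad \rho\le \frac{M}{(T-t)^{\kappa}},$$
where $\kappa>0$ is explicit and independent of the data. We give a short proof that dispenses with the $H^1$ energy estimate, the longest step of the original argument. It covers vacuum, bounded domains and all $\gamma\ge1$, and it removes one of the three restrictions on $\kappa$.
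\end{abstract}

\section{Introduction}

We consider the barotropic compressible Navier-Stokes equations
\begin{equation}\label{CNS}
\begin{cases}
\partial_t\rho+\Div(\rho u)=0,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla P=Lu,\\
P=A\rho^\gamma,\qquad Lu=\mu\Delta u+(\lambda+\mu)\nabla\Div u,
\end{cases}
\end{equation}
for a density $\rho\ge0$ and a velocity $u$. The fluid occupies a domain $\Omega$, which is either $\mathbb R^3$ or a smooth bounded subset of it. In the second case $u=0$ on $\partial\Omega$. The constants satisfy
\begin{equation}\label{phys}
A>0,\qquad \gamma\ge1,\qquad \mu>0,\qquad 3\lambda+2\mu\ge0,
\end{equation}
so that $\lambda+\mu>0$.

Lei and Xin \cite{LX} found a scaling invariance of \eqref{CNS} and, guided by it, excluded the type I singularities for which $(T-t)|\Div u|$ stays below an explicit constant. They deduced this from their main theorem, a regularity criterion that lets the density grow like a small negative power of $T-t$. The purpose of this paper is to give a simpler proof of both statements.

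Local solutions of \eqref{CNS} with positive density go back to Nash \cite{Nash}, and global solutions near a constant state to Matsumura and Nishida \cite{MN} and Hoff \cite{Hoff1}. For large data, global weak solutions were constructed by Lions \cite{Lions}, and local strong solutions with vacuum by Choe and Kim \cite{CK} and Cho, Choe and Kim \cite{CCK}. Blowup criteria in terms of the velocity gradient were obtained in \cite{HX,HLX1}. For $\lambda<7\mu$, Sun, Wang and Zhang \cite{SWZ} and Huang, Li and Xin \cite{HLX2} showed that a strong solution persists as long as its density is bounded. Wen and Zhu \cite{WZ} relaxed both assumptions in the whole space; see \cite{CY,XZ} for further criteria. Besides \cite{LX}, the works closest to ours are \cite{Hoff1,HLX2,SWZ}.

Let us recall the local theory. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $D^1_0\subset L^6$ for the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_2$. Fix $q\in(3,6]$ and assume that
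\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in L^1\cap H^1\cap W^{1,q},\qquad u_0\in D^1_0,\qquad \nabla^2u_0\in L^2,\\
Lu_0-\nabla P(\rho_0)=\sqrt{\rho_0}\,g_0\quad\text{for some } g_0\in L^2 .
\end{gathered}
\end{equation}
This includes the data considered in \cite{LX}. By \cite{CCK}, there is a unique strong solution on a maximal interval $[0,T^*)$, with
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T'];H^1\cap W^{1,q}),\quad u\in C([0,T'];D^1_0),\quad \nabla u\in C([0,T'];H^1),\\
\nabla^2u\in L^2(0,T';L^q),\quad \partial_tu\in L^2(0,T';D^1_0),\quad \sqrt\rho\,\partial_tu\in L^\infty(0,T';L^2)
\end{cases}
\end{equation}
for all $T'<T^*$. Moreover, if $T^*<\infty$, then
\begin{equation}\label{criterion}
\limsup_{t\nearrow T^*}\big(\|\rho(t)\|_{H^1\cap W^{1,q}}+\|\nabla u(t)\|_2\big)=\infty .
\end{equation}
Throughout, $(\rho,u)$ is this solution and $T$ is a finite time with $0<T\le T^*$. The solution is called \emph{regular at time $T$} if $T<T^*$.

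Let $p>3$ be any number such that
\begin{equation}\label{p}
c_p:=\mu(p-1)-\tfrac14(\lambda+\mu)(p-2)^2>0 .
\end{equation}
This is the condition that determines $p$ in \cite[Lemma 2.3]{LX}. Since $c_3=\frac14(7\mu-\lambda)$ and $c_4=2\mu-\lambda$, such a $p$ exists in $(3,6)$ whenever $\lambda<7\mu$, and one may take $p=4$ if $\lambda<2\mu$. The first result is the following.

\begin{thm}[No type I singularities]\label{TypeI}
Assume \eqref{phys}, \eqref{data} and \eqref{p}, and let
\begin{equation}\label{kappa}
0<\kappa<\min\Big\{\frac1{3\gamma},\ \frac{p-3}{p+1}\Big\}.
\end{equation}
If $\limsup_{t\nearrow T}(T-t)\|\Div u(t)\|_\infty\le\kappa$, then $(\rho,u)$ is regular at time $T$.
\end{thm}

In Section 2 we derive it from a criterion on the density, whose proof occupies Sections 3--5.

\begin{thm}\label{main}
Assume \eqref{phys}, \eqref{data} and \eqref{p}. Then $(\rho,u)$ is regular at time $T$ if
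\begin{equation}\label{hyp}
\int_0^T\|\rho(t)\|_\infty^m\,dt<\infty,\qquad m=\max\Big\{3\gamma,\ \frac{p+1}{p-3}\Big\}.
\end{equation}
In particular, this is the case if $\rho(t,x)\le M(T-t)^{-\kappa}$ on $[0,T)\times\Omega$ for some $M<\infty$ and some $\kappa$ satisfying \eqref{kappa}.
\end{thm}

\begin{rem}
These theorems contain Theorems 1.2 and 1.6 of \cite{LX}, which require in addition that $\kappa<\frac1{\gamma+3}$. For example, if $\gamma=1$ and $\lambda\le0$, then $p=5$ is admissible, and the range $\kappa<\frac14$ becomes $\kappa<\frac13$.
\end{rem}

We now explain where the simplification comes from. Let $\dot f=\partial_tf+u\cdot\nabla f$. The proof in \cite{LX} follows \cite{HLX2,SWZ} and has four stages:
\begin{enumerate}
\item[(a)] a bound for $\int\rho|u|^p$, by an argument of Hoff \cite{Hoff2} and Huang and Xin \cite{HX};
\item[(b)] an $H^1$ energy estimate for $w=u-L^{-1}\nabla P$, a field introduced in \cite{SWZ};
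\item[(c)] Hoff's estimate \cite{Hoff1} for $\int\rho|\dot u|^2$, whose source term $\|\nabla u\|_4^4$ is handled by (b);
\item[(d)] a logarithmic Gronwall argument for $\nabla\rho$.
\end{enumerate}
For unbounded densities the heaviest stage is (b). It needs an evolution equation for $w$, a bound for $\partial_tL^{-1}\nabla P$, an auxiliary exponent of time integrability, and separate calculations for $\gamma\le\frac32$ and $\gamma>\frac32$.

We omit (b) altogether. The dissipation in (a), which is recorded but not used in \cite{LX}, puts $u$ in $L^p_tL^{3p}_x$, with no density weight. One integration by parts then gives
$$\|\nabla u\|_4^4\lesssim\|u\|_{3p}^2\|\rho\dot u\|_s^2+\|P\|_4^4,\qquad \frac1s=\frac12-\frac1{3p}.$$
The right side is quadratic in $\dot u$, so (c) becomes a linear Gronwall inequality.

Stages (a), (c) and (d) are adapted from the papers just cited and are proved in full below. The dissipation in (a) has been exploited before: it enters the $H^1$ estimate in \cite{HLX2,WZ}, and it is combined with Sobolev's inequality in \cite[Section 4]{CY}. To our knowledge, its use to pass directly from (a) to (c) is new. Apart from elementary facts, we quote only the local theory above and linear estimates for $L$. In particular, the bounded-density criterion of \cite{HLX2,SWZ} is not used.

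\section{Preliminaries and Proof of Theorem \ref{TypeI}}

We begin with the reduction of Theorem \ref{TypeI} to Theorem \ref{main}, which is the same as in \cite{LX}.

\begin{proof}[Proof of Theorem \ref{TypeI}]
Choose $\kappa'\in(\kappa,1/m)$ and $t_0<T$ such that $\|\Div u(t)\|_\infty\le\kappa'/(T-t)$ on $(t_0,T)$. Integrating $\dot\rho=-\rho\Div u$ along particle paths gives
$$\|\rho(t)\|_\infty\le\|\rho(t_0)\|_\infty\Big(\frac{T-t_0}{T-t}\Big)^{\kappa'},\qquad t_0\le t<T .$$
Since $\kappa'm<1$ and $\rho$ is bounded on $[0,t_0]\times\Omega$, condition \eqref{hyp} holds.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{main} and set
$$R(t)=1+\|\rho(t)\|_\infty,\qquad\text{so that}\quad R^m\in L^1(0,T).$$
We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of $t\in(0,T)$. Relations at a fixed time are meant for almost every $t$, and integrals without limits are over $\Omega$. By \eqref{class}, for every $T'<T$ the velocity is bounded on $[0,T']\times\Omega$, and
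$$\nabla u\in L^2(0,T';L^\infty),\qquad \dot u\in L^2(0,T';D^1_0).$$

The mass $\int\rho$ is conserved, and for $\gamma>1$ the energy $\int(\frac12\rho|u|^2+\frac P{\gamma-1})$ is nonincreasing. Hence $\|\rho\|_1+\|P\|_1\lesssim1$ for every $\gamma\ge1$, and by interpolation
\begin{equation}\label{basic}
\|\rho\|_r\lesssim R,\qquad \|P\|_r\lesssim R^{\gamma(1-\frac1r)},\qquad 1\le r\le\infty .
\end{equation}

The following linear estimates for the Lam\'e operator are standard.

\begin{lem}\label{elliptic}
Let $U\in D^1_0$ and $2\le r\le6$. Whenever the right sides are finite,
\begin{equation}\label{E1}
\|\nabla U\|_2\lesssim\|LU\|_{6/5},\qquad \|\nabla^2U\|_r\lesssim\|LU\|_r .
\end{equation}
If $LU=\nabla\pi$ with $\pi\in H^1\cap W^{1,q}$, then
\begin{equation}\label{E2}
\|\nabla U\|_r\lesssim\|\pi\|_r,\qquad
\|\nabla U\|_\infty\lesssim1+\big(\|\pi\|_2+\|\pi\|_\infty\big)\ln\big(e+\|\nabla\pi\|_q\big).
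\end{equation}
\end{lem}

\begin{proof}
The first bound follows by testing with $U$. The two $L^r$ bounds are classical; see \cite[Proposition 2.1]{SWZ}. For the last one, let the BMO norm include the $L^2$ norm, and combine \eqref{E1} with
$$\|\nabla U\|_{\rm BMO}\lesssim\|\pi\|_2+\|\pi\|_\infty,\qquad
\|f\|_\infty\lesssim1+\|f\|_{\rm BMO}\ln(e+\|\nabla f\|_q)\quad(f\in L^2\cap W^{1,q}).$$
These inequalities go back to \cite{Acq} and \cite{BW,KT}, and are given for both kinds of domain in \cite[Proposition 2.2 and Lemma 2.3]{SWZ}.
\end{proof}

The momentum equation reads $\rho\dot u+\nabla P=Lu$. Following \cite{SWZ}, at each fixed time we decompose
\begin{equation}\label{split}
u=v+w,\qquad Lv=\nabla P,\qquad Lw=\rho\dot u,\qquad v,w\in D^1_0 .
\end{equation}
Neither $v$ nor $w$ will be differentiated in time.

\section{A Weighted Energy Estimate}

This section contains the only use of the restriction \eqref{p} on the viscosities.

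\begin{lem}\label{serrin}
Under the hypotheses of Theorem \ref{main}, $\int_0^T\|u\|_{3p}^p\,dt<\infty$.
\end{lem}

\begin{proof}
Let $E=\int\rho|u|^p$ and $D=\int|u|^{p-2}|\nabla u|^2$. Testing the momentum equation with $\phi=|u|^{p-2}u\in D^1_0$ gives
\begin{equation}\label{test}
\frac1pE'+\int\big(\mu\nabla u:\nabla\phi+(\lambda+\mu)\Div u\Div\phi\big)=\int P\Div\phi .
\end{equation}
Put $b=\frac u{|u|}\cdot\nabla|u|$, with $b=0$ where $u=0$, and note that $|b|\le|\nabla|u||\le|\nabla u|$. Since $a^2+(p-2)ab\ge-\frac14(p-2)^2b^2$ for all real $a$, the integrand on the left of \eqref{test} is
\begin{align*}
&|u|^{p-2}\Big[\mu|\nabla u|^2+\mu(p-2)\big|\nabla|u|\big|^2+(\lambda+\mu)\big((\Div u)^2+(p-2)\,b\Div u\big)\Big]\\
&\qquad\ge|u|^{p-2}\Big[\mu\big(|\nabla u|^2-\big|\nabla|u|\big|^2\big)+c_p\big|\nabla|u|\big|^2\Big]\ge c\,|u|^{p-2}|\nabla u|^2,
\end{align*}
where $c=\min\{\mu,c_p\}>0$. The right side of \eqref{test} is at most $\frac c2D+C\int P^2|u|^{p-2}$, and
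$$P^2|u|^{p-2}\le A^2R^{2\gamma-1}\rho\,(1+|u|^p).$$
Therefore
$$\frac1pE'+\frac c2D\lesssim R^{2\gamma-1}(1+E).$$
As $2\gamma-1\le m$ and $E(0)<\infty$, Gronwall's inequality shows that $E$ is bounded and $D\in L^1(0,T)$. Finally, $\|u\|_{3p}^p=\big\||u|^{p/2}\big\|_6^2\lesssim D$ by Sobolev's inequality.
\end{proof}

\section{Estimate for the Material Derivative}

The next lemma replaces the $H^1$ energy estimate. Its proof is the integration by parts behind the Gagliardo-Nirenberg inequality \cite{Nir}, arranged so that the undifferentiated factor is $u$ rather than $w$.

\begin{lem}\label{key}
Let $\frac1s=\frac12-\frac1{3p}$. Then
$$\|\nabla u\|_4^4\lesssim\|u\|_{3p}^2\|\rho\dot u\|_s^2+\|P\|_4^4 .$$
\end{lem}

\begin{proof}
Since $\nabla w\in H^1$, the matrix $|\nabla w|^2\nabla w$ lies in $L^2$ and its divergence lies in $L^{6/5}$. We may thus integrate it by parts against $u\in D^1_0$. Using $\nabla w=\nabla u-\nabla v$, we get
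\begin{align*}
\|\nabla w\|_4^4&=-\int u\cdot\Div\big(|\nabla w|^2\nabla w\big)-\int|\nabla w|^2\,\nabla w:\nabla v\\
&\lesssim\|u\|_{3p}\|\nabla^2w\|_s\|\nabla w\|_4^2+\|\nabla v\|_4\|\nabla w\|_4^3 .
\end{align*}
By Young's inequality, $\|\nabla w\|_4^4\lesssim\|u\|_{3p}^2\|\nabla^2w\|_s^2+\|\nabla v\|_4^4$. As $2<s<6$, Lemma \ref{elliptic} gives $\|\nabla^2w\|_s\lesssim\|\rho\dot u\|_s$ and $\|\nabla v\|_4\lesssim\|P\|_4$, and the claim follows from $u=v+w$.
\end{proof}

\begin{lem}\label{material}
Let $Y=\int\rho|\dot u|^2$ and $Z=\int|\nabla\dot u|^2$. Under the hypotheses of Theorem \ref{main}, $Y\in L^\infty(0,T)$ and $Z\in L^1(0,T)$.
\end{lem}

\begin{proof}
We first derive Hoff's inequality \eqref{hoff}. With summation over repeated indices, the momentum equation is
$$\rho\dot u_i=\partial_jS_{ij},\qquad S_{ij}=\mu\partial_ju_i+\big((\lambda+\mu)\Div u-P\big)\delta_{ij}.$$
By the product rule,
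$$\partial_t\partial_jS_{ij}+\partial_k(u_k\partial_jS_{ij})=\partial_j\big(\dot S_{ij}+S_{ij}\Div u-S_{ik}\partial_ku_j\big).$$
The material derivative of $\partial_ju_i$ is $\partial_j\dot u_i-\partial_ju_k\partial_ku_i$, and $\dot P=-\gamma P\Div u$. Hence $z=\dot u$ satisfies, in the sense of distributions,
\begin{equation}\label{zeq}
\partial_t(\rho z)+\Div(\rho z\otimes u)=Lz+\Div H,\qquad |H|\lesssim|\nabla u|^2+P^2 .
\end{equation}

The regularity \eqref{class} suffices to test \eqref{zeq} with $z$. Indeed, on $[0,T']$ with $T'<T$ we have $z\in L^2_tD^1_0$, $\partial_t(\rho z)\in L^2_t(D^1_0)^*$ by \eqref{zeq}, and $\partial_t\rho=-\Div(\rho u)\in C_tL^{3/2}$. Let the superscript $h$ denote translation in time by $h$. Integrate the identity
$$\rho^h|z^h|^2-\rho|z|^2=(\rho^hz^h-\rho z)\cdot(z^h+z)-(\rho^h-\rho)\,z^h\cdot z$$
over $\Omega$, divide by $h$ and let $h\to0$. This shows that $Y\in W^{1,1}(0,T')$, with
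$$Y'=2\langle\partial_t(\rho z),z\rangle-\int\partial_t\rho\,|z|^2 .$$
In particular, we may take $Y$ continuous on $[0,T)$. When \eqref{zeq} is inserted, the convection term contributes $\int\rho u\cdot\nabla|z|^2=\int\partial_t\rho\,|z|^2$, which cancels the last integral. Thus
$$\tfrac12Y'+\mu Z+(\lambda+\mu)\|\Div z\|_2^2=-\int H:\nabla z,$$
and Young's inequality yields
\begin{equation}\label{hoff}
Y'+\mu Z\lesssim\|\nabla u\|_4^4+\|P\|_4^4 .
\end{equation}

Now apply Lemma \ref{key}. We have $\|\rho\dot u\|_2^2\le RY$ and $\|\rho\dot u\|_6^2\lesssim R^2Z$. Since $\frac1s=\frac12(1-\frac1p)+\frac16\cdot\frac1p$, H\"older's inequality gives
\begin{align*}
\|u\|_{3p}^2\|\rho\dot u\|_s^2&\lesssim\|u\|_{3p}^2\,(RY)^{1-\frac1p}(R^2Z)^{\frac1p}\\
&=\Big(\|u\|_{3p}^p\,Y\Big)^{\frac2p}\Big(R^{\frac{p+1}{p-3}}\,Y\Big)^{\frac{p-3}p}Z^{\frac1p}.
\end{align*}
The three outer exponents add up to one, and $\|P\|_4^4\lesssim R^{3\gamma}$ by \eqref{basic}. So \eqref{hoff} and Young's inequality imply
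$$Y'+\frac\mu2Z\lesssim\Big(\|u\|_{3p}^p+R^{\frac{p+1}{p-3}}\Big)Y+R^{3\gamma}.$$
By Lemma \ref{serrin} and \eqref{hyp}, the coefficient of $Y$ and the last term belong to $L^1(0,T)$. Gronwall's inequality completes the proof.
\end{proof}

\section{The Density Gradient and Proof of Theorem \ref{main}}

It remains to bound the norms in \eqref{criterion}. Set
$$N=e+\|\nabla\rho\|_2+\|\nabla\rho\|_q,\qquad g=R^\gamma+R\|\nabla\dot u\|_2 .$$
Since $g\le R^\gamma+R^2+Z$ and $m\ge3\gamma$, Lemma \ref{material} shows that $g\in L^1(0,T)$. Sobolev's inequality gives $R\lesssim1+\|\rho\|_1+\|\nabla\rho\|_q\lesssim N$. By \eqref{basic} and H\"older's inequality,
$$\|\rho\dot u\|_r\lesssim R\|\dot u\|_6\lesssim g,\qquad 1\le r\le6 .$$
Also $\|\nabla P\|_r\lesssim R^{\gamma-1}N\lesssim N^\gamma$ for $r\in\{2,q\}$. Applying Lemma \ref{elliptic} to the decomposition \eqref{split}, we find
\begin{align*}
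\|\nabla w\|_\infty&\lesssim\|\nabla w\|_2+\|\nabla^2w\|_q\lesssim\|\rho\dot u\|_{6/5}+\|\rho\dot u\|_q\lesssim g,\\
\|\nabla v\|_\infty&\lesssim1+R^\gamma\ln\big(e+\|\nabla P\|_q\big)\lesssim g\ln N,\\
R\|\nabla^2u\|_r&\lesssim R\|\rho\dot u\|_r+R\|\nabla P\|_r\lesssim gN,\qquad r\in\{2,q\}.
\end{align*}

The derivatives of the density solve the transport equations
$$(\partial_t+u\cdot\nabla)\partial_i\rho=-\partial_iu\cdot\nabla\rho-\partial_i\rho\Div u-\rho\,\partial_i\Div u .$$
Their $L^r$ estimate is
$$\|\nabla\rho(t)\|_r\le\|\nabla\rho_0\|_r+C\int_0^t\big(\|\nabla u\|_\infty\|\nabla\rho\|_r+R\|\nabla^2u\|_r\big)\,d\tau .$$
Adding the cases $r=2$ and $r=q$ and inserting the three bounds above, we obtain
$$N(t)\le\widetilde N(t):=N(0)+C\int_0^tgN\ln N\,d\tau .$$
Hence $(\ln\ln\widetilde N)'\le Cg$, and $N$ is bounded on $[0,T)$. So are $R$ and, by \eqref{basic}, $\|\rho\|_{H^1\cap W^{1,q}}$. Finally, Lemmas \ref{elliptic} and \ref{material} give
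$$\|\nabla u\|_2\lesssim\|P\|_2+\|\rho\dot u\|_{6/5}\le\|P\|_2+\|\rho\|_{3/2}^{1/2}\,Y^{1/2}\lesssim1$$
for almost every $t<T$, and then for every $t<T$ by continuity. In view of \eqref{criterion}, $T\ne T^*$. This proves Theorem \ref{main}. \qed

\end{document}
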